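# An elementary proof of the Hulek–Nieto–Sankaran theorem on degenerate (1,3) Kummer surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hulek, Nieto and Sankaran proved that the Kummer map sends a corank one degeneration of (1,3)-polarized abelian surfaces onto a smooth quadric, or onto an elliptic ruled quartic with two skew double lines. We prove their theorem directly from the theta series. The problem reduces to deciding when an even elliptic function of degree two and its translate embed the elliptic curve in $\mathbb P^1\times\mathbb P^1$. The proof also gives the equation of the quartic.

## 1. Previous work and what is new

The main theorem of [HNS], Theorem 3.3, describes the image in $\mathbb P^3$ of a degenerate abelian surface $\bar A_u$ under a four-dimensional space $V^-$ of odd theta functions. It explains the singular quartics on the S-planes of Nieto's quintic [BN]. The only proof of the full statement that I know is the original one, which has four stages.

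1. The structure of $\bar A_u$, and an extension of the polarizing line bundle with its Heisenberg action, are obtained by adapting proofs from [HKW, II.3 and II.5].
2. Irreducibility of a 12-dimensional Heisenberg representation, Riemann–Roch and a count of gluing conditions identify $V^-$ with a linear system having eight assigned base points.
3. This system is carried through eight elementary transformations and shown to become complete.
4. Reider's theorem is applied to the complete system.

Fuentes's later classification of elliptic scrolls [F, Theorem 1.7] can replace stage 4, but it needs stages 1–3 as input.

**What is new** is a proof that uses no extension of line bundles, representation theory, cohomology, Reider's theorem or classification of scrolls. Separating even from odd terms in the theta series puts the map in the form
$$(x,w)\longmapsto\bigl(f(x):w\,f(x+a)\bigr),\qquad f:\mathbb C\to\mathbb C^2 .$$
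One count of zeros shows that $f$ defines the quotient $E\to E/\pm1$ of an elliptic curve, and the theorem is read off from this. We take only definitions from [HNS] and [HKW]. As by-products we obtain the local type of every singularity and the equation of the image.

Several ingredients are known, and we reprove what we need of them. Two-term limits of theta functions occur in [M2] and in [HNS], and the related translation scrolls occur in [GP]. The biquadratic relation between a degree two elliptic function and its translate is the classical Euler–Chasles correspondence. Describing a scroll with two skew directrices by a bihomogeneous equation is also classical; see [PPT, Lemma 1.10].

## 2. Definitions and statement

Write $\mathbf e(s)=\exp(2\pi i s)$. Fix $a=\tau_2\in\mathbb C$ and $\tau_3$ with $\operatorname{Im}\tau_3>0$, and put
$$E=\mathbb C/(6\mathbb Z+2\tau_3\mathbb Z),\qquad e=2a\in E .$$
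The point $e$ is the gluing parameter of [HNS]. We write $E[2]$ for the four 2-torsion points.

**The smooth fibres.** For $\operatorname{Im}\tau_1\gg0$, the abelian surface $A_\tau$ is the quotient of $\mathbb C^2$ by the periods $(2\tau_1,2a)$, $(2a,2\tau_3)$, $(2,0)$, $(0,6)$. Put $\omega=\frac12(\tau_1+a,\,a+\tau_3)$ and $\iota(z)=2\omega-z$. The theta functions of [HNS] are
$$\Theta_{\alpha,\beta}=\sum_{k,n\in\mathbb Z}\mathbf e\Bigl(\frac{k^2\tau_1}4+\frac{kna}6+\frac{n^2\tau_3}{36}+\frac{k(z_1-\omega_1+\alpha)}2+\frac{n(z_2-\omega_2+\beta)}6\Bigr).$$
The space $V^-$ is spanned by $\Theta_{\alpha,\beta}-\Theta_{\alpha,-\beta}$ for $\alpha=0,1$ and $\beta=1,2$. Replacing $(k,n)$ by $(-k,-n)$ shows that $\iota$ acts on $V^-$ by $-1$.

We use the coordinates
$$t=\mathbf e(\tau_1/2),\qquad x=z_2-\omega_2\in\mathbb C/6\mathbb Z,\qquad w=\mathbf e(z_1/2-a/4).$$
The last two periods now act trivially. The first two periods and the involution act by
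$$\lambda_1(x,w)=(x+2a,\,t^2w),\quad \lambda_2(x,w)=(x+2\tau_3,\,\mathbf e(a)w),\quad \iota(x,w)=(-x,\,t/w).\tag{1}$$

**The degenerate fibre.** The coordinates on the base of [HNS] are given by $T_1T_3=t$, $T_2T_3=\mathbf e(\tau_3/18)$ and $T_3=\mathbf e(-a/6)$. So their boundary points $u=(0,T_2,T_3)$ with $T_2T_3\ne0$ are exactly the limits $t\to0$ with $a,\tau_3$ fixed.

Mumford's construction extends the family over $t=0$. It enlarges the $(x,w,t)$-space to the union of the charts with coordinates
$$(x,\ t^{-j}w,\ t^{j+1}/w),\qquad j\in\mathbb Z,\tag{2}$$
and divides by $\lambda_1,\lambda_2$. (In [HNS] this union is written as a Proj; the appendix unwinds that definition.) The surface $\bar A_u$ is the fibre $t=0$.

The Kummer map $\varphi:\bar A_u\dashrightarrow\mathbb P^3$ is obtained by restricting ratios of elements of $V^-$ to this fibre. These ratios do not depend on how the line bundle is extended. Let $Z$ be the closure of the image. The degree of a rational map from $\bar A_u$ means the number of preimages of a general point of its image.

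We shall see that $\bar A_u$ consists of two $\mathbb P^1$-bundles over $E$ and that $\iota$ has eight fixed points. For $e\neq0$, as in [HNS], $\hat A_u$ denotes the elementary transform of one component at these points.

**Theorem** ([HNS, Theorem 3.3]).

(i) *If $e=0$, then $Z$ is a smooth quadric and $\varphi$ has degree $4$.*

(ii) *If $e\ne0$, then $\varphi$ factors as*
$$\bar A_u\overset{2:1}{\dashrightarrow}\hat A_u\overset{\nu}{\longrightarrow}Z\subset\mathbb P^3,$$
*where $\nu$ is a birational morphism. The surface $Z$ is a quartic ruled over $E$. It has double points along two skew lines and no other singularities.*

## 3. Proof

### Step 1. A formula for the map

In the charts (2), the locus $t=0$ is the product of $\mathbb C/6\mathbb Z$ with an infinite chain of lines $\mathbb P^1_j$. The line $\mathbb P^1_j$ has coordinate $t^{-j}w$, and its point $0$ is the point $\infty$ of $\mathbb P^1_{j+1}$. By (1), the maps $\lambda_1,\lambda_2,\iota$ send the index $j$ to $j+2$, $j$, $1-j$ respectively. Hence $\bar A_u$ has two components, the $\mathbb P^1$-bundle
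$$S=(\mathbb C/6\mathbb Z\times\mathbb P^1_0)/\langle\lambda_2\rangle\longrightarrow E$$
and its image $\iota S$. They meet along the sections $w=0$ and $w=\infty$ of $S$.

Since $\varphi\circ\iota=\varphi$, the map $\varphi$ factors through the degree two map $\bar A_u\dashrightarrow S$ which is the identity on $S$ and $\iota$ on $\iota S$. It remains to study $\varphi|_S$.

Put
$$\vartheta(x)=\sum_n\mathbf e\Bigl(\frac{n^2\tau_3}{36}+\frac{nx}6\Bigr),\qquad f_\beta(x)=\vartheta(x+\beta)-\vartheta(x-\beta),\qquad f=(f_1,f_2).$$
Summing first over $n$ gives
$$\Theta_{\alpha,\beta}-\Theta_{\alpha,-\beta}=\sum_k(-1)^{\alpha k}\,t^{k(k-1)/2}\,w^k f_\beta(x+ka).$$
This is a power series in $t$, convergent for small $t$, with constant term $f_\beta(x)+(-1)^\alpha wf_\beta(x+a)$. Take as a basis of $V^-$ the half-sums and half-differences of the series for $\alpha=0$ and $\alpha=1$. Then
$$\varphi|_S(x,w)=\bigl(f(x):w\,f(x+a)\bigr).\tag{3}$$

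### Step 2. One count of zeros

**Lemma.** *The divisor $D$ of common zeros of $f_1,f_2$ on $E$ is $E[2]$, with multiplicity one. The map $p=(f_1:f_2):E\to\mathbb P^1$ is the quotient by $\pm1$. In particular,*
$$p(x)=p(y)\iff y=\pm x,\qquad dp_x=0\iff 2x=0.\tag{4}$$

*Proof.* The series for $\vartheta$ shows that each $f_\beta$ is odd and satisfies
$$f_\beta(x+6)=f_\beta(x),\qquad f_\beta(x+2\tau_3)=\mathbf e(-\tau_3-x)f_\beta(x).\tag{5}$$
Its $n$-th Fourier coefficient is $2i\sin(\pi n\beta/3)\,\mathbf e(n^2\tau_3/36)$. The coefficients of $f_1$ and $f_2$ are equal and nonzero for $n=1$, and opposite and nonzero for $n=2$. So $f_1,f_2$ are linearly independent and $p$ is nonconstant.

By (5) and the argument principle, each nonzero combination of $f_1,f_2$ has six zeros on $E$. Thus $\deg p=6-\deg D$.

For $c\in\{0,3,\tau_3,\tau_3+3\}$, (5) gives $f_\beta(c)=f_\beta(-c)$, so $f_\beta(c)=0$ by oddness. Hence $D\ge E[2]$ and $\deg p\le2$. But $p$ is even and nonconstant, so $\deg p\geq 2$. Therefore $D=E[2]$, and $p$ induces an isomorphism $E/\pm1\to\mathbb P^1$. ∎

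### Step 3. The image

Write points of $\mathbb P^3$ as $(X:Y)$ with $X,Y\in\mathbb C^2$. The lines $\ell_1=\{Y=0\}$ and $\ell_2=\{X=0\}$ are skew, and
$$\pi:\mathbb P^3\setminus(\ell_1\cup\ell_2)\to\mathbb P^1\times\mathbb P^1,\qquad (X:Y)\mapsto([X],[Y]),$$
is a $\mathbb C^*$-bundle. Define
$$\gamma:E\to\mathbb P^1\times\mathbb P^1,\qquad\gamma(x)=\bigl(p(x),p(x+a)\bigr).$$
Let $Q(X,Y)=0$ be the reduced bihomogeneous equation of the curve $C=\gamma(E)$.

By (3), for all but finitely many $x\in E$, the map $\varphi$ sends $\{x\}\times\mathbb C^*$ isomorphically onto $\pi^{-1}(\gamma(x))$. So $Z$ is the closure of $\pi^{-1}(C)$. Counting both components of $\bar A_u$, we obtain
$$Z=\{Q(X,Y)=0\}\subset\mathbb P^3,\qquad \deg\varphi=2\deg(\gamma:E\to C).\tag{6}$$

**Suppose $2a=0$ in $E$.** Then $p(x+a)$ is also even of degree two, so $p(x+a)=Mp(x)$ for some $M\in GL_2(\mathbb C)$. Thus $\gamma$ maps $E$ with degree two onto the graph of $M$. The equation of this graph is $Q=\det(MX,Y)$, a quadratic form of rank four. By (6), this proves (i).

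**Suppose $2a\ne0$ in $E$.** Then $\gamma$ is an embedding, by (4):

- If $\gamma(x)=\gamma(y)$ with $x\neq y$, then $y=-x$ and $y+a=-x-a$, which forces $2a=0$.
- If $d\gamma_x=0$, then $2x=0=2(x+a)$, which again forces $2a=0$.

So $C\cong E$ is smooth. Both of its projections have degree two, so $Q$ has bidegree $(2,2)$. By (6), $\varphi$ has degree two and $Z$ is a quartic. Off $\ell_1\cup\ell_2$ it is a $\mathbb C^*$-bundle over $C$, and hence smooth.

Near a point of $\ell_1$, use affine coordinates $(r,Y)$, where $r$ is a coordinate on $\ell_1$. Then $Q$ is a quadratic form in $Y$ with coefficients depending on $r$. This form is nonzero for every $r$, because $C$ contains no line $\{r\}\times\mathbb P^1$. So $Z$ has multiplicity exactly two at every point of $\ell_1$. The same argument applies to $\ell_2$.

### Step 4. The factorization through $\hat A_u$

Continue to assume $2a\ne0$. Let $J\subset E\times\mathbb P^3$ be the $\mathbb P^1$-bundle whose fibre over $x$ is the line joining $p(x)\in\ell_1$ to $p(x+a)\in\ell_2$. The projection $\nu:J\to Z$ is a morphism. It maps the two sections given by these endpoints $2:1$ onto $\ell_1$ and $\ell_2$. Since $\gamma$ is an embedding, it maps their complement isomorphically onto $\pi^{-1}(C)$. By (3), $\varphi|_S$ factors through $\nu$. We only have to identify $J$ with $\hat A_u$.

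The fixed points of $\iota$ lie on $S\cap\iota S$. By (1), $\iota$ swaps the last two coordinates of the chart $j=0$, so it acts on the section $w=0$ by $x\mapsto-x$. Likewise $\lambda_1^{-1}\iota$ swaps those of the chart $j=-1$, so $\iota$ acts on the section $w=\infty$ by $x\mapsto-x-2a$. The fixed points are therefore
$$(c,0)\quad\text{and}\quad(c-a,\infty),\qquad c\in E[2].\tag{7}$$
They lie on eight different fibres, since $2a\ne0$.

Let $h$ be an entire function whose zeros are simple and are exactly the points over $E[2]$. By the Lemma, $\tilde f=f/h$ is holomorphic and nowhere zero. So $\hat w\mapsto(\tilde f(x):\hat w\tilde f(x+a))$ defines a fibre coordinate on $J$, locally over $E$. By (3), the map $S\dashrightarrow J$ is
$$\hat w=w\,\frac{h(x+a)}{h(x)}.$$
Up to units, this is $w/(x-c)$ near $x=c$, it is $(x-c+a)\,w$ near $x=c-a$, and it is $w$ elsewhere. These are exactly the elementary transformations at the points (7). Hence $J=\hat A_u$. Together with Steps 1 and 3, this proves (ii). ∎

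## 4. By-products

Nothing in this section is needed for the theorem.

**The ruled surfaces.** The function $w=f_1(x)/f_1(x+a)$ gives a meromorphic section of the line bundle $S\setminus\{w=\infty\}$. By Abel's theorem its divisor is equivalent to $6[a]-6[0]$, so $S\cong\mathbb P(\mathcal O\oplus\mathcal O(6[a]-6[0]))$. By (1), the cycle of two components closes up with the shift $2a$. This recovers [HNS, Theorem 2.1]. Since $p^*\mathcal O(1)=\mathcal O(2[0])$, we also have
$$J=\mathbb P\bigl(\mathcal O(-2[0])\oplus\mathcal O(-2[-a])\bigr)\cong\mathbb P\bigl(\mathcal O\oplus\mathcal O(2[a]-2[0])\bigr).$$

From now on let $e\neq0$.

**The singularities.** Completing the square in Step 3 gives $Z$ the local equation $y^2=\Delta(r)z^2$. The same equation, with $(y:z)$ homogeneous, defines the smooth curve $C$. So the zeros of $\Delta$ are simple and are the branch points of $p$. Each $\ell_i$ is therefore an ordinary double line with exactly four pinch points.

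**The equation.** The basis $\widehat g_0,\dots,\widehat g_3$ of [HNS] amounts to replacing $f$ by $(f_1-f_2,\,-f_1-f_2)$ in (3). Call the resulting coordinates $g_i$. Accordingly, take $p=(f_1+f_2)/(f_2-f_1)$, and put $\kappa=p(0)$ and $\mu=p(a)$. Then $Z$ is
$$\kappa(\mu^2-\kappa^2)(g_0^2g_2^2+g_1^2g_3^2)+\kappa(1-\kappa^2\mu^2)(g_1^2g_2^2+g_0^2g_3^2)=2\mu(1-\kappa^4)\,g_0g_1g_2g_3.\tag{8}$$
If $\mu=\infty$, one keeps only the coefficient of $\mu^2$.

*Proof.* By the series for $\vartheta$, translation by $3$ sends $(f_1:f_2)$ to $(f_2:f_1)$, and translation by $\tau_3$ sends it to $(-f_1:f_2)$. So $p(x+3)=-p(x)$ and $p(x+\tau_3)=1/p(x)$. The four values $\pm\kappa^{\pm1}$ of $p$ on $E[2]$ are distinct by (4), so $\kappa\ne0,\infty$ and $\kappa^4\ne1$.

Put $r=g_1/g_0$ and $s=g_3/g_2$. The involutions $(r,s)\mapsto(-r,-s)$ and $(r,s)\mapsto(1/r,1/s)$ preserve $C$ and act on it as nonzero translations. Hence $Q$ does not vanish at their respective fixed points $(0,0)$ and $(1,1)$. Each involution multiplies the bihomogeneous form $Q$ by a scalar, and evaluating at these points shows that both scalars are $1$. Thus
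$$Q=c_1(1+r^2s^2)+c_2(r^2+s^2)+2c_3rs .$$
The line $r=\kappa$ meets $C$ only at $\gamma(0)=(\kappa,\mu)$, so $Q(\kappa,s)$ has $\mu$ as a double root. That is,
$$(c_1\kappa^2+c_2\,:\,c_3\kappa\,:\,c_1+c_2\kappa^2)=(1:-\mu:\mu^2).$$
Solving for the $c_i$ gives (8). ∎

## Appendix. The charts (2)

The family in [HNS] is a quotient of Mumford's model $\operatorname{Proj}R_{\Phi,\Sigma}$ ([M1, final example], [HKW, p. 210]). Put $w_1=\mathbf e(z_1/2)$ and $w_2=\mathbf e(z_2/6)$, and let $\zeta$ be a variable of degree one. The algebra $R_{\Phi,\Sigma}$ is generated over $\mathbb C[T_1,T_2,T_3]$ by
$$T_1^{m(m+i)}\,T_2^{n(n+j)}\,T_3^{(m-n)(m-n+i-j)}\,w_1^{2m+i}\,w_2^{2n+j}\,\zeta,$$
where $m,n\in\mathbb Z$ and $(i,j)\in\Sigma=\{(0,0),\pm(1,0),\pm(0,1),\pm(1,1)\}$.

Invert $T_2T_3$. Up to units, the generators become $\xi_kw_2^l$ for $k,l\in\mathbb Z$, where $\xi_k=t^{\lfloor k^2/4\rfloor}w_1^k\zeta$. The relations $(\xi_kw_2^l)^2=\xi_k\cdot\xi_kw_2^{2l}$ and $\xi_{2m}^2=\xi_{2m-1}\xi_{2m+1}$ show that the open sets $\xi_k\ne0$ with $k$ odd cover the Proj.

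The sequence $\lfloor k^2/4\rfloor$ is convex. So for $k=-2j-1$ the coordinate ring of this open set is generated over the base by
$$w_2^{\pm1},\qquad \xi_{k+1}/\xi_k=t^{-j}w_1,\qquad \xi_{k-1}/\xi_k=t^{j+1}/w_1 .$$
For fixed $a$ and $\tau_3$, the functions $w_1$ and $w_2$ are constant multiples of $w$ and $\mathbf e(x/6)$. These open sets are therefore the charts (2).

## References

[BN] W. Barth and I. Nieto, *Abelian surfaces of type (1,3) and quartic surfaces with 16 skew lines*, J. Algebraic Geom. 3 (1994), 173–222.

[F] L. Fuentes, *Classification of elliptic line scrolls*, arXiv:math/0009050.

[GP] M. Gross and S. Popescu, *Equations of (1,d)-polarized abelian surfaces*, Math. Ann. 310 (1998); arXiv:alg-geom/9609001.

[HKW] K. Hulek, C. Kahn and S. H. Weintraub, *Moduli Spaces of Abelian Surfaces: Compactification, Degenerations, and Theta Functions*, de Gruyter, 1993.

[HNS] K. Hulek, I. Nieto and G. K. Sankaran, *Degenerations of (1,3) abelian surfaces and Kummer surfaces*, Contemp. Math. 241 (1999); arXiv:alg-geom/9712026.

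[M1] D. Mumford, *An analytic construction of degenerating abelian varieties over complete rings*, Compositio Math. 24 (1972), 239–272.

[M2] D. Mumford, *On the Kodaira dimension of the Siegel modular variety*, in Lecture Notes in Math. 997, Springer, 1983.

[PPT] I. Polo-Blanco, M. van der Put and J. Top, *Ruled quartic surfaces, models and classification*, Geom. Dedicata 150 (2011); arXiv:0904.2374.
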